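\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,esint}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\VMO}{\operatorname{VMO}}
\newcommand{\loc}{\operatorname{loc}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\title{On the automatic compactness of bi-commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
Let $T_1,T_2$ be non-degenerate Calder\'on--Zygmund operators. We show that if $p_1>q_1$ and $p_2>q_2$, then every bounded bi-commutator $[T_1,[b,T_2]]\colon L^{p_1}L^{p_2}\to L^{q_1}L^{q_2}$ is compact. The same holds from $L^p(\mu)$ to $L^q(\lambda)$ for $p>q$ and bi-parameter Muckenhoupt weights. This is the bi-parameter version of a theorem of Hyt\"onen, Li, Tao and Yang. Their proof relies on a characterization of the symbols, which is not available in two parameters. We prove instead that, for arbitrary exponents, a bounded bi-commutator is compact in measure. This also yields a compactness criterion for all exponents, the diagonal included. The main new estimate is a self-improvement of the integrability of the symbol against the overlap functions of sparse collections of rectangles.
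\end{abstract}

\maketitle

\section{Introduction and main results}

Let $T_i$ be a Calder\'on--Zygmund operator (CZO) on $\R^{d_i}$, $i=1,2$, and let $b$ be a function on $\R^d=\R^{d_1}\times\R^{d_2}$. The associated bi-commutator is
\begin{equation}\label{eq:Cb}
 C_bf:=[T_1,[b,T_2]]f=T_1(bT_2f)+T_2(bT_1f)-bT_1T_2f-T_1T_2(bf).
\end{equation}
We study its compactness when the integrability exponents of the target are smaller than those of the domain. We prove that in this range compactness is a consequence of boundedness.

We begin with what is known about the commutator $[b,T]=bT-Tb$ of one non-degenerate CZO. Its $L^p\to L^q$ boundedness is characterized by $b\in\BMO$ if $p=q$, and by a H\"older condition if $p<q$. These results go back to Coifman--Rochberg--Weiss \cite{CRW} and Janson \cite{Jan}. In both cases compactness requires an additional vanishing condition, see Uchiyama \cite{Uch} and Guo--He--Wu--Yang \cite{GHWY}. For $p>q$, Hyt\"onen \cite{Hy} proved that
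\begin{equation}\label{eq:Hy}
 \|[b,T]\|_{L^p\to L^q}\sim\|b\|_{\dot L^r}:=\inf_{c\in\mathbb C}\|b-c\|_{L^r},\qquad \frac1r=\frac1q-\frac1p.
\end{equation}
Using \eqref{eq:Hy} and the density of $C_c^\infty$ in $L^r$, Hyt\"onen, Li, Tao and Yang \cite{HLTY} showed that in this range every bounded commutator is compact. Two-weight boundedness for $p>q$ was characterized by H\"anninen, Lorist and Sinko \cite{HLS}, and the corresponding compactness question is addressed in the recent preprint \cite{WIR}.

In two parameters, the norm of $C_b\colon L^{p_1}L^{p_2}\to L^{q_1}L^{q_2}$ was studied by Airta, Hyt\"onen, Li, Martikainen and Oikari \cite{AHLMO}. Put $\beta_i=d_i(1/p_i-1/q_i)$, and $1/r_i=1/q_i-1/p_i$ if $p_i>q_i$. The following table lists their sufficient conditions on $b$. A star marks those that they also proved to be necessary.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|}
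\hline
 & $p_1<q_1$ & $p_1=q_1$ & $p_1>q_1$\\ \hline
$p_2<q_2$ & $\dot C^{0,\beta_1}_{x_1}(\dot C^{0,\beta_2}_{x_2})$ $\star$ & $\dot C^{0,\beta_2}_{x_2}(\BMO_{x_1})$ $\star$ & $\dot L^{r_1}_{x_1}(\dot C^{0,\beta_2}_{x_2})$\\ \hline
$p_2=q_2$ & $\dot C^{0,\beta_1}_{x_1}(\BMO_{x_2})$ $\star$ & $\BMO_{\rm prod}$ & $\dot L^{r_1}_{x_1}(\BMO_{x_2})$\\ \hline
$p_2>q_2$ & $\dot C^{0,\beta_1}_{x_1}(\dot L^{r_2}_{x_2})$ $\star$ & $\BMO_{x_1}(\dot L^{r_2}_{x_2})$ & $\dot L^{r_1}_{x_1}(\dot L^{r_2}_{x_2})$\\ \hline
\end{tabular}
\end{center}
Compactness has been studied for $p_i\le q_i$. There Martikainen and Oikari \cite{MO} characterized it off the diagonal, and showed that product $\VMO$ is sufficient on the diagonal. See also Lacey--Terwilleger--Wick \cite{LTW} for the Hilbert transforms.

In the lower right corner of the table, one would like to argue as in \cite{HLTY}. This requires a bi-parameter version of the lower bound in \eqref{eq:Hy}, which was left open in \cite{AHLMO}. Very recent work shows that it should not be expected. Limani--Perfekt--Rydhe \cite{LPR} and Ma--Lu--Zu \cite{MLZ} have announced counterexamples to the product $\BMO$ lower bound of \cite{FL}. In particular, \cite{MLZ} contains a Hankel form that is bounded on $H^2\times H^2$ of the bidisc and has no symbol in any $L^r$ with $r>2$. Such a form is also bounded on $H^p\times H^{q'}$ whenever $q\le2\le p$.

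Our main theorem says that the conclusion of \cite{HLTY} holds nevertheless. Throughout, a \emph{symbol} is a function that belongs to $L^s_{\loc}(\R^d)$ for some $s>1$. Non-degeneracy is meant in the symmetric sense of \cite{AHLMO}, recalled below. It holds, for example, for the Hilbert, Riesz and Beurling transforms.

\begin{thm}\label{thm:main}
Let $T_i$ be non-degenerate CZOs on $\R^{d_i}$, $i=1,2$, and let $b$ be a symbol. In both of the following cases, $[T_1,[b,T_2]]\colon X\to Y$ is compact if and only if it is bounded:
\begin{enumerate}
\item $X=L^{p_1}L^{p_2}$ and $Y=L^{q_1}L^{q_2}$, where $1<q_i<p_i<\infty$ for $i=1,2$;
\item $X=L^p(\mu)$ and $Y=L^q(\lambda)$, where $1<q<p<\infty$, and $\mu\in A_p$ and $\lambda\in A_q$ are bi-parameter weights.
\end{enumerate}
\end{thm}

The range in (1) is optimal. If we disregard the exponents with $\beta_i>1$, for which the H\"older spaces are trivial, then there are bounded non-compact bi-commutators in each of the other eight cases of the table. Theorem \ref{thm:main} does not identify the symbols of bounded bi-commutators. It does imply that they form a reflexive space, as they do in \eqref{eq:Hy}, see Corollary \ref{cor:refl}.

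We derive Theorem \ref{thm:main} from a result in which the exponents are unrelated. Call a sequence $(G_k)$ of measurable sets \emph{vanishing} if $|G_k\cap B|\to0$ for every ball $B$.

\begin{thm}\label{thm:general}
Let $T_1,T_2$ and $b$ be as above. Let each of $X,Y$ be a space $L^{u_1}L^{u_2}$ or a space $L^u(\nu)$ with a bi-parameter weight $\nu\in A_u$, the exponents being arbitrary in $(1,\infty)$. Suppose that $C_b\colon X\to Y$ is bounded.
\begin{enumerate}
\item If $f_k\to0$ weakly in $X$, then $C_bf_k\to0$ locally in measure.
\item $C_b$ is compact if and only if $\|1_{G_k}C_b1_{G_k}\|_{X\to Y}\to0$ for every vanishing sequence $(G_k)$.
\end{enumerate}
\end{thm}

Property (1) is known as compactness in measure, see \cite{KZPS}, and it is the main point. The difficulty is that boundedness only tells us that $bf$ is locally integrable for $f\in X$. This suffices for the first three terms of \eqref{eq:Cb}, but $T_1T_2$ is not of weak type $(1,1)$.

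We show that the strong maximal function of $bf$ nevertheless satisfies a local weak $L^1$ bound. Two applications of the C\'ordoba--Fefferman selection \cite{CF} reduce this to an estimate for $bN$, where $N=\sum_R1_R$ is the overlap function of a collection of rectangles that is sparse in each variable separately. A power of $N$ is again a sum of indicators of rectangles. This lets us estimate $bN^k$ for every $k$ by means of rectangular oscillations only. Those are controlled by a pointwise form of the approximate weak factorization of \cite{Hy,AHLMO}.

The extra powers of $N$ allow us to approximate $b$ by smooth functions in a norm that controls $C_b$ in measure. For smooth symbols we use the compactness theorem of \cite{MO}. Finally, we pass from compactness in measure to compactness in norm with disjointly supported sequences, in the manner of Kadec--Pe\l czy\'nski \cite{KP} and Uchiyama \cite{Uch}. The selection argument is specific to two parameters, and we make no claim about three or more.

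\subsection{Notation and definitions}

\begin{itemize}
\item Cubes in $\R^{d_1}$ and $\R^{d_2}$ are denoted by $I$ and $J$, respectively. A rectangle is a set $R=I_R\times J_R$. We write $\ave{f,g}=\int fg$, and adjoints and dual spaces refer to this pairing.

\item Operators on $\R^{d_i}$ act on functions on $\R^d$ in the variable $x_i$. This applies to the Hardy--Littlewood maximal operators $M^i$ and to the averages $\ave{u}_I=\fint_Iu$ and $\ave{u}_J$. We set
\[
 D_Iu:=1_I(u-\ave{u}_I),\qquad D_Ju:=1_J(u-\ave{u}_J),\qquad D_R:=D_{I_R}D_{J_R}.
\]

\item We fix arbitrary cubes $I_0,J_0$ centred at the origin, and put
\[
 Q:=I_0\times J_0,\qquad I_j:=2^jI_0,\qquad J_j:=2^jJ_0.
\]
Moreover, $\rho_i(x_i):=(1+|x_i|)^{-d_i}$ and $\rho(x):=\rho_1(x_1)\rho_2(x_2)$.

\item Implicit constants may depend on the dimensions, the spaces, the operators $T_i$ and the rectangle $Q$.

\item A CZO on $\R^{d_i}$ is an $L^2$ bounded operator $T_i$ that is represented off the support by a kernel $K_i$. The kernel satisfies $|K_i(x,y)|\lesssim|x-y|^{-d_i}$ and, for some $\alpha\in(0,1]$,
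\[
 |K_i(x,y)-K_i(x',y)|+|K_i(y,x)-K_i(y,x')|\lesssim\frac{|x-x'|^\alpha}{|x-y|^{d_i+\alpha}}
\]
when $|x-x'|\le|x-y|/2$. It is \emph{non-degenerate} if for all $y$ and $t>0$ there is an $x$ with $|x-y|\ge t$ and
\[
 \min(|K_i(x,y)|,|K_i(y,x)|)\gtrsim t^{-d_i}.
\]

\item For a symbol $b$ and $f\in L_c^\infty$, formula \eqref{eq:Cb} defines a locally integrable function. We call $C_b$ bounded if it extends boundedly from $L_c^\infty$. It does not change when a symbol depending on only one variable is added to $b$. Thus we may always assume that $b$ is \emph{normalized}, meaning that $\ave{b}_{I_0}=0$ and $\ave{b}_{J_0}=0$.

\item The adjoint of $C_b$ is $C_b^*=[T_1^*,[b,T_2^*]]$, and each $T_i^*$ is a non-degenerate CZO. Hence our results on $C_b\colon X\to Y$ also apply to $C_b^*\colon Y'\to X'$.
\end{itemize}

\section{On the function spaces and the oscillations of the symbol}

\subsection{Admissible spaces}
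The spaces allowed in Theorem \ref{thm:general} are called \emph{admissible}. Here a bi-parameter $A_u$ weight is one that satisfies the $A_u$ condition over rectangles. An admissible space $X$ has the following standard properties.
\begin{itemize}
\item[(A1)] $X$ is a reflexive Banach lattice in which dominated convergence holds, and $X'$ is admissible. For some $s>1$ we have $L^{s'}_c\subset X\subset L^s_{\loc}$.
\item[(A2)] The operators $T_i$ are bounded on $X$, and the operators $M^i$ are bounded on $X(\ell^2)$.
\item[(A3)] $\sum_{j,k\ge0}2^{-jd_1-kd_2}\|1_{I_j\times J_k}\|_X<\infty$. In particular, $\rho\in X$.
\end{itemize}
For weighted spaces, the inclusions in (A1) and property (A3) follow from $\nu\in A_{u-\varepsilon}$. Property (A2) follows from the one-parameter weighted inequalities, since the slices of $\nu$ are uniformly in $A_u$. For mixed norms, (A2) then follows by extrapolation in $x_1$.

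We also use that a bounded linear operator $X\to Y$ between Banach lattices is bounded $X(\ell^2)\to Y(\ell^2)$ with comparable norm \cite[Theorem 1.f.14]{LT}. From now on $X$ and $Y$ are admissible.

\begin{lem}\label{lem:van}
\begin{enumerate}
\item If $(G_k)$ is vanishing, $\|f_k\|_X\le1$ and $f_k=1_{G_k}f_k$, then $f_k\to0$ weakly.
\item If $u_k\to0$ locally in measure, then $\|1_{G_k^c}u_k\|_X\to0$ for some vanishing sequence $(G_k)$.
\item Let $U\colon X\to Y$ be bounded and $(G_k)$ vanishing. Let $f_k$ and $g_k$ lie in the unit balls of $X$ and $Y'$, vanish outside $G_k$, and satisfy $|\ave{Uf_k,g_k}|\ge c>0$. After passing to a subsequence, the disjoint sets $H_k:=G_k\setminus\bigcup_{m>k}G_m$ satisfy
\[
 \frac{cn}{2}\le\|U\|\,\Big\|\sum_{k=1}^n1_{H_k}f_k\Big\|_X\Big\|\sum_{k=1}^n1_{H_k}g_k\Big\|_{Y'},\qquad n\ge1.
\]
\end{enumerate}
\end{lem}

\begin{proof}
By dominated convergence, $\|1_{G_k}h\|\to0$ for each fixed $h$ in an admissible space. Applied in $X'$, this gives (1).

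For (2), take $G_k=\{|x|>L_k\}\cup\{|u_k|>\varepsilon_k\}$, where $\varepsilon_k^{-1}=L_k\|1_{B(0,L_k)}\|_X$ and $L_k\to\infty$ slowly enough.

For (3), choose the subsequence so that $\|1_{G_m}f_k\|_X+\|1_{G_m}g_k\|_{Y'}\le\varepsilon2^{-m}$ for $m>k$. If $\varepsilon$ is small, then $|\ave{U(1_{H_k}f_k),1_{H_k}g_k}|\ge c/2$. Multiplying $g_k$ by unimodular constants, we make these pairings positive. With independent random signs $\epsilon_k$ we get
\[
 \frac{cn}2\le\E\Big\langle U\sum_{k=1}^n\epsilon_k1_{H_k}f_k,\sum_{k=1}^n\epsilon_k1_{H_k}g_k\Big\rangle.
\]
By disjointness, the norms of the two sums do not depend on the signs.
\end{proof}

\subsection{Oscillation estimates}
The next lemma is the approximate weak factorization of \cite{Hy}, iterated and written as an identity for the symbol. In this form it can be applied in one variable after the other. For a cube $I$ we write $I^*=C_0I$, where $C_0$ is a large constant depending only on the kernels and the dimensions.

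\begin{lem}\label{lem:awf}
Let $T$ be a non-degenerate CZO on $\R^n$ and let $I^0=I$ be a cube. There are a cube $I^1\subset I^*$ of the same size and linear operators $U_I^0,U_I^1$ such that
\[
 D_Ia=\sum_{j=0,1}U_I^j\big([a,T]1_{I^j}\big),\qquad a\in L^s_{\loc}(\R^n),\ s>1.
\]
Each $U_I^j$ is the sum of a multiplication by a function bounded by $C1_I$ and an integral operator with kernel bounded by $C|I|^{-1}1_{I\times I^*}$. In particular,
\begin{equation}\label{eq:U}
 |U_I^ju|\lesssim1_I\big(|u|+\ave{|u|}_{I^*}\big)\lesssim Mu.
\end{equation}
\end{lem}

\begin{proof}
Let $A$ be large. Apply non-degeneracy at the centre of $I$ with $t=A\ell(I)$, and centre $I^1$ at the resulting point. By the size estimate, the distance of the cubes is comparable to $A\ell(I)$. By the continuity estimate, on each set $I^j\times I^{1-j}$ we have $K=k_j(1+O(A^{-\alpha}))$, with constants $|k_j|\sim A^{-n}|I|^{-1}$. For $x\in I^j$ define
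\begin{gather*}
 \kappa(x):=\int_{I^{1-j}}K(x,y)\ud y,\qquad P_0a(x):=\ave{a}_{I^{1-j}},\\
 Pa(x):=\frac1{\kappa(x)}\int_{I^{1-j}}K(x,y)a(y)\ud y.
\end{gather*}
Then $|\kappa|\sim A^{-n}$, and on $I^0\cup I^1$ we have
\[
 u:=a-Pa=\kappa^{-1}\sum_{j=0,1}1_{I^{1-j}}[a,T]1_{I^j}.
\]
Let $D:=D_{I^0}+D_{I^1}$ and $V:=D(P-P_0)$. We have $DP_0=0$, and $P-P_0$ annihilates the functions that are constant on each of the two cubes. Therefore $DP=V=VD$, and so $Du=(1-V)Da$.

The kernel of $V$ is $O(A^{-\alpha}|I|^{-1})$. Fix $A$ so that it is at most $(4|I|)^{-1}$. Then the kernel of $V^m$ is at most $2^{-m-1}|I|^{-1}$, and $Da=\sum_{m\ge0}V^mDu$. Restricting this identity to $I$ proves the lemma.
\end{proof}

For $e\in L_c^\infty(\R^{d_2})$ we write $B(x_1)e:=[b(x_1,\cdot),T_2]e$, and regard $Be$ as a function on $\R^d$. Directly from \eqref{eq:Cb},
\begin{equation}\label{eq:tensor}
 C_b(\phi\otimes e)=T_1(\phi\,Be)-(T_1\phi)Be=-[Be,T_1]\phi.
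\end{equation}
Lemma \ref{lem:awf} in the first variable now gives
\begin{equation}\label{eq:id1}
 D_I(Be)=-\sum_{j}U_I^jC_b(1_{I^j}\otimes e).
\end{equation}
In the second variable it gives $D_Jb=\sum_lU_J^l(B1_{J^l})$. Hence
\begin{equation}\label{eq:id2}
 D_Rb=-\sum_{j,l\in\{0,1\}}U_J^lU_I^jC_b1_{R^{jl}},\qquad R=I\times J,\quad R^{jl}:=I^j\times J^l.
\end{equation}

\begin{lem}\label{lem:osc}
Suppose that $C_b\colon X\to Y$ is bounded. For every finite family of rectangles $P$, with repetitions allowed,
\begin{equation}\label{eq:vv}
 \Big\|\Big(\sum_P|D_Pb|^2\Big)^{1/2}\Big\|_Y\lesssim\|C_b\|\,\Big\|\Big(\sum_P1_P\Big)^{1/2}\Big\|_X.
\end{equation}
If $b$ is normalized, then $\|\rho b\|_Y\lesssim\|C_b\|$.
\end{lem}

\begin{proof}
By \eqref{eq:id2} and \eqref{eq:U}, we have $|D_Pb|\lesssim\sum_{j,l}M^2M^1(C_b1_{P^{jl}})$. Also, $1_{P^{jl}}\lesssim M^2M^11_P$. So \eqref{eq:vv} follows from (A2) and the $\ell^2$-valued extension of $C_b$.

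Next, let $\ave{u}_{I_0}=0$ and $x_1\in I_j\setminus I_{j-1}$ with $j\ge1$, or $x_1\in I_0$ and $j=0$. Telescoping the averages gives
\[
 |u(x_1)|\lesssim|D_{I_j}u(x_1)|+\sum_{i=1}^j\ave{|D_{I_i}u|}_{I_i}\lesssim\sum_{i=0}^j2^{(j-i)d_1}M^1(D_{I_i}u)(x_1).
\]
Thus $\rho_1|u|\lesssim\sum_{i\ge0}2^{-id_1}M^1(D_{I_i}u)$. Using this in both variables, we obtain
\[
 \rho|b|\lesssim\sum_{j,k\ge0}2^{-jd_1-kd_2}M^1M^2(D_{I_j\times J_k}b).
\]
We conclude by (A2), (A3) and \eqref{eq:vv} for a single rectangle.
\end{proof}

\section{Approximation of the symbol}

\subsection{Doubly sparse collections}
Let $\calD$ consist of the rectangles $I\times J$, where $I$ is a dyadic subcube of $2I_0$ and $J$ is a dyadic subcube of $2J_0$.

\begin{defn}
A finite collection $\calS\subset\calD$ is \emph{doubly sparse} if there are sets $E_R\subset I_R$ and $F_R\subset J_R$, $R\in\calS$, such that
\begin{itemize}
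\item $|E_R|\ge|I_R|/2$ and the sets $E_R\times J_R$ are pairwise disjoint;
\item $|F_R|\ge|J_R|/2$ and the sets $I_R\times F_R$ are pairwise disjoint.
\end{itemize}
We write $N_\calS:=\sum_{R\in\calS}1_R$. A supremum over $\calS$ always runs over all doubly sparse collections.
\end{defn}

The next lemma is the selection procedure of \cite{CF}, performed twice.

\begin{lem}\label{lem:cover}
Every finite $\mathcal R\subset\calD$ contains a doubly sparse $\calS$ with $|\bigcup\mathcal R|\lesssim|\bigcup\calS|$.
\end{lem}

\begin{proof}
Go through $\mathcal R$ in an order in which $\ell(J_R)$ does not increase. Select a rectangle if at most half of it is covered by those already selected. Call the resulting collection $\mathcal R'$.

If $R'$ precedes $R$ and meets it, then $J_{R'}\supset J_R$. So the part of $R\in\mathcal R'$ not covered by the earlier selected rectangles has the form $E_R\times J_R$, and the first condition of the definition holds. Every $R\in\mathcal R$ is contained in $\{M^1M^21_{\bigcup\mathcal R'}\ge1/2\}$. Hence $|\bigcup\mathcal R|\lesssim|\bigcup\mathcal R'|$.

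Now apply the same procedure to $\mathcal R'$ with the variables interchanged. This gives the second condition, and the first one is inherited by subcollections.
\end{proof}

For a doubly sparse $\calS$, set
\[
 A^1u:=\sum_{R\in\calS}\ave{|u|}_{I_R}1_R,\qquad A^2u:=\sum_{R\in\calS}\ave{|u|}_{J_R}1_R.
\]
For $v\ge0$ we have
\[
 \ave{A^1u,v}=\sum_{R\in\calS}\int_{J_R}|I_R|\ave{|u|}_{I_R}\ave{v}_{I_R}\le2\sum_{R\in\calS}\int_{E_R\times J_R}M^1u\,M^1v\le2\ave{M^1u,M^1v}.
\]
A symmetric bound holds for $A^2$. Thus $A^1$ and $A^2$ are bounded on every admissible space, uniformly in $\calS$. Since $N_\calS=A^11_{2Q}$, we get $\|N_\calS\|_{L^t}\lesssim_t1$ for all $t<\infty$. By (A1),
\begin{equation}\label{eq:N}
 \sup_\calS\|N_\calS^{k/2}\|_X\lesssim_k1,\qquad k=1,2,\dots
\end{equation}

\subsection{Self-improvement and approximation}
The following is the key estimate of the paper. It is not a consequence of H\"older's inequality, since we have no integrability of $b$ to spare.

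\begin{prop}\label{prop:key}
Suppose that $C_b\colon X\to Y$ is bounded and $b$ is normalized. Then
\[
 \sup_\calS\|bN_\calS^{k/2}\|_Y\lesssim_k\|C_b\|,\qquad k=1,2,\dots
\]
\end{prop}

\begin{proof}
Write $N=N_\calS$ and interpret $N^0$ as $1_{2Q}$. The case $k=0$ then holds by Lemma \ref{lem:osc}. We proceed by induction. Let $k\ge1$ and expand
\[
 N^k=\sum_{(R_1,\dots,R_k)\in\calS^k}1_{R_1\cap\dots\cap R_k}=\sum_P1_P,
\]
where $P\in\calD$ runs over the non-empty intersections, counted with multiplicity. We have
\[
 b1_P=D_Pb+\ave{b}_{I_P}1_P+\ave{b}_{J_P}1_P-\ave{b}_P1_P.
\]
Taking $\ell^2$ norms in $P$ gives $|b|N^{k/2}\le\Sigma_0+\Sigma_1+\Sigma_2+\Sigma_3$, with the four terms in the order displayed.

By \eqref{eq:vv} and \eqref{eq:N}, $\|\Sigma_0\|_Y\lesssim\|C_b\|\|N^{k/2}\|_X\lesssim_k\|C_b\|$.

Consider $\Sigma_1$ at a point $x=(x_1,x_2)$. If $x\in P=R_1\cap\dots\cap R_k$, then $I_P$ is the smallest of the nested cubes $I_{R_i}$. Given $R\in\calS$ containing $x$, the number of such tuples in which $R$ occurs and $I_P=I_R$ is at most $k\,n_R(x_2)^{k-1}$. Here
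\[
 n_R(x_2):=\#\{R'\in\calS\colon I_{R'}\supset I_R,\ x_2\in J_{R'}\}\le\inf_{y_1\in I_R}N(y_1,x_2).
\]
Therefore
\[
 \Sigma_1^2\le k\sum_{R\in\calS}n_R^{k-1}\ave{|b|}_{I_R}^21_R\le k\sum_{R\in\calS}\big\langle|b|N^{\frac{k-1}2}\big\rangle_{I_R}^21_R\le k\Big(A^1\big(bN^{\frac{k-1}2}\big)\Big)^2.
\]
So $\|\Sigma_1\|_Y\lesssim_k\|bN^{(k-1)/2}\|_Y\lesssim_k\|C_b\|$ by the induction hypothesis. The term $\Sigma_2$ is handled in the same way with $A^2$.

Finally, $|\ave{b}_P|1_P\le M^2(\ave{b}_{I_P}1_P)$. Hence $\|\Sigma_3\|_Y\lesssim\|\Sigma_1\|_Y$ by (A2).
\end{proof}

For an admissible space $Z$, define
\[
 \|a\|_{Z,*}:=\|\rho a\|_Z+\sup_\calS\|aN_\calS\|_Z.
\]

\begin{thm}\label{thm:approx}
Suppose that $C_b\colon X\to Y$ is bounded and $b$ is normalized. Let $Z=Y$ or $Z=X'$. For every $\varepsilon>0$ there is an $a\in C_c^\infty(\R^d)$ with $\|b-a\|_{Z,*}<\varepsilon$.
\end{thm}

\begin{proof}
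Apply Lemma \ref{lem:osc} and Proposition \ref{prop:key} to $C_b$ or to $C_b^*$. This gives $\rho b\in Z$ and $\sup_\calS\|bN_\calS^2\|_Z<\infty$. For any function $u$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
 \|uN_\calS\|_Z\le\|u1_{2Q}\|_Z^{1/2}\|uN_\calS^2\|_Z^{1/2}.
\end{equation}
Let $b_L:=b1_{\{|b|\le L,\ |x|\le L\}}$. Then $|b-b_L|\le|b|$, and $\|\rho(b-b_L)\|_Z\to0$ as $L\to\infty$. By \eqref{eq:CS}, $\|b-b_L\|_{Z,*}\to0$.

For fixed $L$, the mollifications of $b_L$ are bounded by $L$, are supported in a fixed ball, and converge to $b_L$ almost everywhere. By \eqref{eq:CS} and \eqref{eq:N}, they also converge in the norm $\|\cdot\|_{Z,*}$.
\end{proof}

\section{Compactness in measure}

Fix $\sigma<1$ with $\sigma>d_i/(d_i+\alpha)$ for $i=1,2$. We show that $\|a\|_{X',*}$ controls $C_a$ as an operator from $X$ to $L^\sigma(Q)$. We use repeatedly that $L^{1,\infty}\subset L^\sigma$ on sets of finite measure.

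\subsection{The double singular integral}
Let $\Delta^1_m$ and $\Delta^2_m$, $m\ge0$, be the dyadic martingale differences on $2I_0$ and $2J_0$. The term $m=0$ is the average over the whole cube. Put
\[
 S^iu:=\Big(\sum_m|\Delta^i_mu|^2\Big)^{1/2},\qquad Sh:=\Big(\sum_{m,n}|\Delta^1_m\Delta^2_nh|^2\Big)^{1/2},
\]
and $M_\calD h:=\sup_{R\in\calD}\ave{|h|}_R1_R$. We need two classical facts on martingale Hardy spaces.

The first is the one-parameter atomic decomposition \cite[Chapter 2]{We}. Every $u\in L^2(2I_0)$ can be written in $L^2$ as $u=\Delta^1_0u+\sum_jc_ja_j$, where $\sum_j|c_j|^\sigma\lesssim\|S^1u\|_{L^\sigma}^\sigma$. Each $a_j$ has mean zero, is supported on a dyadic cube $I$, and satisfies $\|a_j\|_{L^2}\le|I|^{1/2-1/\sigma}$.

We have $\|T_1a_j\|_{L^\sigma}\lesssim1$. This follows from $L^2$ boundedness on $I^*$, and from the continuity of the kernel and $\sigma(d_1+\alpha)>d_1$ elsewhere. Since also $|\Delta_0^1u|\le S^1u$, we get
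\begin{equation}\label{eq:Hsigma}
 \|T_1u\|_{L^\sigma(2I_0)}\lesssim\|S^1u\|_{L^\sigma(2I_0)}.
\end{equation}
The same holds in the second variable.

The second fact is Brossard's Burkholder--Gundy inequality for regular two-parameter martingales \cite{Br}, see also \cite[Chapter 3]{We}. It is valid for all exponents in $(0,\infty)$, and states in our case that
\begin{equation}\label{eq:Br}
 \|Sh\|_{L^\sigma(2Q)}\lesssim\Big\|\sup_{R\in\calD}|\ave{h}_R|1_R\Big\|_{L^\sigma(2Q)},\qquad h\in L^2(2Q).
\end{equation}
(The terms of $Sh$ with $m=0$ or $n=0$ only require the one-parameter inequality.)

\begin{lem}\label{lem:double}
Let $h\in L^s$, $s>1$, be supported in $2Q$. Then
\[
 \|T_1T_2h\|_{L^\sigma(2Q)}\lesssim\|M_\calD h\|_{L^{1,\infty}}\lesssim\sup_\calS\int|h|N_\calS.
\]
\end{lem}

\begin{proof}
By truncation we may assume that $h$ is bounded. We use \eqref{eq:Hsigma} in the first variable, then Khintchine's inequality, then \eqref{eq:Hsigma} in the second variable, and finally Jensen's inequality:
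\begin{align*}
 \int_{2Q}|T_1T_2h|^\sigma&\lesssim\int_{2Q}\Big(\sum_m|T_2\Delta_m^1h|^2\Big)^{\sigma/2}\lesssim\E\int_{2Q}\Big|T_2\sum_m\epsilon_m\Delta_m^1h\Big|^\sigma\\
 &\lesssim\E\int_{2Q}\Big(S^2\sum_m\epsilon_m\Delta_m^1h\Big)^\sigma\le\int_{2Q}(Sh)^\sigma.
\end{align*}
Together with \eqref{eq:Br}, this proves the first estimate.

Let $\mathcal R\subset\calD$ be a finite collection of rectangles with $\ave{|h|}_R>t$, and choose $\calS\subset\mathcal R$ by Lemma \ref{lem:cover}. Then
\[
 t\,\Big|\bigcup\mathcal R\Big|\lesssim\sum_{R\in\calS}t|R|\le\int|h|N_\calS.
\]
Such unions exhaust $\{M_\calD h>t\}$, which proves the second estimate.
\end{proof}

\subsection{The bi-commutator}

\begin{prop}\label{prop:measure}
For every symbol $a$ and every $f\in L_c^\infty$,
\[
 \|C_af\|_{L^\sigma(Q)}\lesssim\|a\|_{X',*}\|f\|_X.
\]
\end{prop}

\begin{proof}
We first note that
\begin{equation}\label{eq:weak}
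 \|T_iu\|_{L^{1,\infty}(Q)}\lesssim\|\rho u\|_{L^1},\qquad i=1,2.
\end{equation}
For $i=1$, fix $x_2$. Use the weak type $(1,1)$ of $T_1$ for the part of $u$ on $2I_0$, and the size of the kernel for the rest. Then integrate the distributional inequality over $x_2\in J_0$. The case $i=2$ is symmetric.

We have $\|\rho av\|_{L^1}\le\|\rho a\|_{X'}\|v\|_X$. So \eqref{eq:weak} and (A2) give the desired bound for $T_1(aT_2f)$, $T_2(aT_1f)$ and $aT_1T_2f$.

For $T_1T_2(af)$, split $af=h_0+h_1+h_2$ according to the sets $2Q$, $(2I_0)^c\times2J_0$ and $\R^{d_1}\times(2J_0)^c$. By the size of the kernels,
\[
 \|\rho\,1_{I_0}T_1h_1\|_{L^1}+\|\rho\,1_{J_0}T_2h_2\|_{L^1}\lesssim\|\rho af\|_{L^1}.
\]
Thus \eqref{eq:weak} handles $T_2T_1h_1$ and $T_1T_2h_2$. Finally, Lemma \ref{lem:double} gives
\[
 \|T_1T_2h_0\|_{L^\sigma(Q)}\lesssim\sup_\calS\int|af|N_\calS\le\sup_\calS\|aN_\calS\|_{X'}\|f\|_X.\qedhere
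\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}(1)]
Let $f_k\to0$ weakly in $X$, with $\|f_k\|_X\le1$.

We first show that $C_af_k\to0$ in $L^1(Q)$ if $a\in C_c^\infty$. By \cite[Theorem 1.1]{MO}, such a bi-commutator is compact on $L^s(\R^d)$ for every $1<s<\infty$. By (A1), it follows that $C_a(1_{B(0,L)}f_k)\to0$ in $L^1(Q)$ for each fixed $L$. Moreover, $C_a$ is an integral operator with kernel
\[
 -\big(a(x_1,x_2)-a(x_1,y_2)-a(y_1,x_2)+a(y_1,y_2)\big)K_1(x_1,y_1)K_2(x_2,y_2).
\]
This is bounded by a multiple of $\prod_i\min(1,|x_i-y_i|)|x_i-y_i|^{-d_i}$, whose integral over $x\in Q$ is $O(\rho(y))$. Hence
\[
 \|C_a(1_{B(0,L)^c}f_k)\|_{L^1(Q)}\lesssim_a\|1_{B(0,L)^c}\rho\|_{X'}.
\]
The right-hand side tends to zero as $L\to\infty$ by (A3), and the claim follows.

Now normalize $b$. Given $\varepsilon>0$, Theorem \ref{thm:approx} provides $a\in C_c^\infty$ with $\|b-a\|_{X',*}<\varepsilon$. By Proposition \ref{prop:measure} and the density of $L_c^\infty$ in $X$, we have $\|(C_b-C_a)f_k\|_{L^\sigma(Q)}\lesssim\varepsilon$. Therefore $C_bf_k\to0$ in $L^\sigma(Q)$. As $Q$ can be taken arbitrarily large, we are done.
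\end{proof}

\section{Compactness in norm}

\subsection{The general criterion and the weighted case}

\begin{proof}[Proof of Theorem \ref{thm:general}(2)]
Necessity follows from Lemma \ref{lem:van}(1).

Suppose that $C_b$ is not compact. By reflexivity, there is a weakly null sequence $(u_k)$ in $X$ with $\|C_bu_k\|_Y\gtrsim1$. By part (1) and Lemma \ref{lem:van}(2), there are a vanishing sequence $(G_k')$ and unit vectors $g_k=1_{G_k'}g_k\in Y'$ with $|\ave{C_bu_k,g_k}|\gtrsim1$ for large $k$.

Thus $g_k\to0$ weakly and $\|C_b^*g_k\|_{X'}\gtrsim1$. The same reasoning for $C_b^*$ gives a vanishing sequence $(G_k'')$ and unit vectors $f_k=1_{G_k''}f_k\in X$ with $|\ave{C_bf_k,g_k}|\gtrsim1$ for large $k$. So the condition fails for $G_k=G_k'\cup G_k''$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Suppose that $C_b\colon L^p(\mu)\to L^q(\lambda)$ is bounded but not compact. Theorem \ref{thm:general}(2) and Lemma \ref{lem:van}(3) give $n\lesssim n^{1/p}n^{1/q'}$ for all $n$. This is impossible, since $q<p$.
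\end{proof}

\subsection{The case $p_i>q_i$, $i=1,2$}
With mixed norms, a disjoint sequence may behave like the basis of $\ell^{p_1}$ or like that of $\ell^{p_2}$. We need one more step to keep these two possibilities apart.

In this subsection $E:=L^{p_2}(\R^{d_2})$ and $F:=L^{q_2}(\R^{d_2})$, so that $X=L^{p_1}(E)$ and $Y=L^{q_1}(F)$. The norms of $E$ and $F$ are denoted by $|\cdot|_E$ and $|\cdot|_F$. The letters $x,y,z$ denote points of $\R^{d_1}$, and we identify $A\subset\R^{d_1}$ with $A\times\R^{d_2}$. We assume that $p_i>q_i$ and $\|C_b\|_{X\to Y}\le1$.

\begin{lem}\label{lem:equi}
If $(A_k)$ is a vanishing sequence in $\R^{d_1}$, then
\[
 \lim_{k\to\infty}\sup\big\{\|1_{A_k}C_bf\|_Y\colon|f|_E\le1_{I_0}\big\}=0.
\]
\end{lem}

\begin{proof}
By density, it suffices to consider $f$ that take finitely many values, all in $L_c^\infty(\R^{d_2})$. By \eqref{eq:tensor}, for $x$ outside the support of such a function,
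\begin{equation}\label{eq:offsupp}
 C_bf(x)=\int K_1(x,y)\big(B(y)-B(x)\big)f(y)\ud y.
\end{equation}
Below, $e$ and $e'$ denote functions in $L_c^\infty(\R^{d_2})$ with $|e|_E\le1$ and $|e'|_{F'}\le1$.

\emph{Step 1: local norms.} Define
\begin{gather*}
 \omega(I):=|I|^{-1}\sup\big\{|\ave{C_bu,v}|\colon|u|_E\le1_I,\ |v|_{F'}\le1_I\big\},\\
 W(z):=\sup_{I\ni z}\omega(I).
\end{gather*}
Take finitely many disjoint cubes with $\omega(I)>t$, of total measure $V$. Adding up the corresponding test functions with random signs, as in Lemma \ref{lem:van}, gives $tV\le V^{1/p_1+1/q_1'}$. That is, $V\le t^{-r_1}$. By the Vitali covering lemma, $W\in L^{r_1,\infty}$.

Next, apply \eqref{eq:id1} to $C_b$ and to $C_b^*$. The first bound in \eqref{eq:U} also holds for vector-valued functions, so
\begin{equation}\label{eq:so}
 \fint_I|D_I(Be)|_F+\fint_I|D_I(B^*e')|_{E'}\lesssim\omega(I^*).
\end{equation}

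\emph{Step 2: higher integrability.} We use an operator-valued form of Str\"omberg's sharp function estimate for commutators, see \cite{Jan}. Fix a cube $I$ with centre $c$, and a point $z\in I$. Subtracting $\ave{b}_I$ from $b$, we may assume that $\ave{b}_I=0$. Then \eqref{eq:so} and telescoping give
\begin{equation}\label{eq:so2}
 \fint_I|Be|_F\lesssim W(z),\qquad\fint_{2^mI}|B^*e'|_{E'}\lesssim(m+1)W(z).
\end{equation}
Write $f_0=1_{I^*}f$ and $f_\infty=f-f_0$. By definition, $\fint_I|C_bf_0|_F\lesssim\omega(I^*)\le W(z)$. For $x\in I$, formula \eqref{eq:offsupp} gives
\begin{align*}
 C_bf_\infty(x)={}&T_1(Bf_\infty)(c)-B(x)T_1f_\infty(c)\\
 &+\int\big(K_1(x,y)-K_1(c,y)\big)\big(B(y)-B(x)\big)f_\infty(y)\ud y.
\end{align*}
The first term is a constant element of $F$.

For the second term, use the continuity of the kernel and the boundedness of $T_1$ on $L^2(E)$. They give
\[
 |T_1f_\infty(c)|_E\lesssim1+\fint_I|T_1f|_E+\fint_I|T_1f_0|_E\lesssim1+M^1(|T_1f|_E)(z).
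\]
By \eqref{eq:so2}, the average over $I$ of the $F$-norm of the second term is at most a constant times $W(z)$ times this quantity.

In the third term, the difference of the kernels is bounded by a multiple of $\sum_{m\ge1}2^{-m\alpha}|2^mI|^{-1}1_{2^mI}(y)$. For the part containing $B(x)$, we average over $x\in I$ and use the first bound in \eqref{eq:so2}. For the part containing $B(y)$, we fix $x$, pair with $e'$ and use the second bound. Both parts contribute $O(W(z))$.

Altogether, the sharp maximal function satisfies
\[
 M^\#(|C_bf|_F)\lesssim W\cdot\big(1+M^1(|T_1f|_E)\big).
\]
Fix $s$ with $q_1<s<r_1$. We know that $W\in L^{r_1,\infty}$, and that $\|M^1(|T_1f|_E)\|_{L^t}\lesssim_t1$ for all $1<t<\infty$. Hence the right-hand side is bounded in $L^s(I_j)$ for every $j$, uniformly in $f$. The Fefferman--Stein inequality on $I_j$ and the bound $\|C_bf\|_Y\lesssim1$ now give
\begin{equation}\label{eq:higher}
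 \|C_bf\|_{L^s(I_j;F)}\le C(j).
\end{equation}

\emph{Step 3: decay.} Now assume that $\ave{b}_{I_0}=0$. By \eqref{eq:id1}, $\|D_I(Be)\|_Y\lesssim|I|^{1/p_1}$. Since $p_1>q_1$, telescoping gives
\[
 \|Be\|_{L^{q_1}(I_j;F)}\lesssim|I_j|^{1/p_1}+|I_j|^{1/q_1}\sum_{i=1}^j|I_i|^{1/p_1-1/q_1}\lesssim2^{jd_1/q_1}.
\]
Let $x\in I_j\setminus I_{j-1}$, $j\ge2$. In \eqref{eq:offsupp}, treat the part containing $B(y)$ by duality and \eqref{eq:so}. This gives
\[
 |C_bf(x)|_F\lesssim2^{-jd_1}\Big(1+\int_{I_0}|B(x)f(y)|_F\ud y\Big).
\]
By Minkowski's inequality, $\|1_{I_j\setminus I_{j-1}}C_bf\|_Y\lesssim2^{-jd_1/q_1'}$. Combining this with \eqref{eq:higher}, we get
\[
 \|1_{A_k}C_bf\|_Y\lesssim C(j)|A_k\cap I_j|^{1/q_1-1/s}+2^{-jd_1/q_1'}.
\]
Let first $k\to\infty$ and then $j\to\infty$.
\end{proof}

\begin{lem}\label{lem:outer}
For every $\varepsilon>0$ there is an $L\ge1$ with the following property. If $A\subset\R^{d_1}$ satisfies $|A\cap B(0,L)|\le1/L$, then
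\[
 \|C_b1_A\|_{X\to Y}\le\varepsilon\qquad\text{and}\qquad\|1_AC_b\|_{X\to Y}\le\varepsilon.
\]
\end{lem}

\begin{proof}
Since $q_i'>p_i'$, the adjoint satisfies the standing assumptions. So it is enough to prove the first bound. If it fails, there are a vanishing sequence $(A_k)$ in $\R^{d_1}$ and unit vectors $f_k=1_{A_k}f_k$ with $\|C_bf_k\|_Y>\varepsilon$. Lemma \ref{lem:equi}, applied to $C_b^*$, shows that
\[
 \int_{I_0}|C_bf_k|_F=\sup_{|g|_{F'}\le1_{I_0}}|\ave{f_k,1_{A_k}C_b^*g}|\to0.
\]
As $I_0$ is arbitrary, $|C_bf_k|_F\to0$ locally in measure on $\R^{d_1}$.

As in Lemma \ref{lem:van}(2), there is a vanishing sequence $(A_k')$ in $\R^{d_1}$ with $\|1_{A_k'}C_bf_k\|_Y\ge\varepsilon/2$ for large $k$. Choose norming unit vectors $g_k=1_{A_k'}g_k\in Y'$, and apply Lemma \ref{lem:van}(3) with $G_k=(A_k\cup A_k')\times\R^{d_2}$. The sets $H_k$ are then disjoint in the first variable. So we get $\varepsilon n\lesssim n^{1/p_1+1/q_1'}$ for all $n$, a contradiction.
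\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Suppose that $C_b$ is not compact. By Theorem \ref{thm:general}(2), there are a vanishing sequence $(G_k)$ in $\R^d$ and unit vectors $f_k\in X$, $g_k\in Y'$, vanishing outside $G_k$, with $|\ave{C_bf_k,g_k}|\ge c>0$.

Take $L$ from Lemma \ref{lem:outer} with $\varepsilon=c/4$, and put
\[
 \tilde f_k:=f_k1_{\{|x|<L,\ |f_k|_E\le L\}},\qquad\tilde g_k:=g_k1_{\{|x|<L,\ |g_k|_{F'}\le L\}}.
\]
By Chebyshev's inequality, Lemma \ref{lem:outer} applies to the sets that we removed. Hence $|\ave{C_b\tilde f_k,\tilde g_k}|\ge c/2$.

Apply Lemma \ref{lem:van}(3) to $\tilde f_k$ and $\tilde g_k$. Since the sets $H_k$ are disjoint,
\[
 \Big|\sum_{k=1}^n1_{H_k}\tilde f_k\Big|_E\le Ln^{1/p_2}1_{B(0,L)},\qquad\Big|\sum_{k=1}^n1_{H_k}\tilde g_k\Big|_{F'}\le Ln^{1/q_2'}1_{B(0,L)}.
\]
We obtain $cn\lesssim_Ln^{1/p_2+1/q_2'}$ for all $n$. This contradicts $q_2<p_2$, and completes the proof.
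\end{proof}

\begin{cor}\label{cor:refl}
In both cases of Theorem \ref{thm:main}, the bounded operators $C_b\colon X\to Y$ form a reflexive Banach space under the operator norm.
\end{cor}

\begin{proof}
Let $\Omega$ be the product of the unit balls of $X$ and $Y'$, with their weak topologies. It is compact. By Theorem \ref{thm:main}, each function $(f,g)\mapsto\ave{C_bf,g}$ is continuous on $\Omega$. So our space embeds isometrically into $C(\Omega)$.

Let $\|C_{b_k}\|\le1$, with $b_k$ normalized. By Lemma \ref{lem:osc}, a subsequence of $\rho b_k$ converges weakly in $Y$ to some $\rho b$. For $f,g\in L_c^\infty$ we have $\ave{C_{b_k}f,g}=\ave{b_k,h}$, where $h$ has compact support and lies in every $L^t$, $1<t<\infty$. Hence $\ave{C_{b_k}f,g}\to\ave{C_bf,g}$ along the subsequence.

It follows that $C_b$ is bounded, and by density the convergence holds at every point of $\Omega$. By dominated convergence, the subsequence converges weakly in $C(\Omega)$. Thus the unit ball of our space is weakly sequentially compact, which proves the claim.
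\end{proof}

\subsection{The cases where $p_i\le q_i$ for $i=1$ or $i=2$}
We finally check that the range in Theorem \ref{thm:main}(1) cannot be enlarged. Suppose that $p_i\le q_i$ for some $i$, and that $\beta_1,\beta_2\le1$. Let $b=b_1\otimes b_2$, where $b_i$ is the sine of the first coordinate of $x_i$ and the other factor is a non-zero function in $C_c^\infty$. Since $b_i$ is bounded and Lipschitz, $b$ belongs to the space given by the table of the Introduction. Thus $C_b\colon L^{p_1}L^{p_2}\to L^{q_1}L^{q_2}$ is bounded.

Choose a rectangle $R$ with $D_Rb\ne0$, and let $R_k$ be its translate by $2\pi k$ in that coordinate. The norm of $D_{R_k}b$ does not depend on $k$. So \eqref{eq:id2} gives
\[
 \sum_{j,l}\|C_b1_{R_k^{jl}}\|_{L^{q_1}L^{q_2}}\gtrsim1.
\]
On the other hand, $1_{R_k^{jl}}\to0$ weakly in $L^{p_1}L^{p_2}$ by Lemma \ref{lem:van}(1). Hence $C_b$ is not compact.

\end{document}
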